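\documentclass[12pt]{article}
\usepackage{amsmath}
\def\as{\alpha_s}
\def\ep{\epsilon}

\begin{document}

\begin{center}
{\Large Soft anomalous dimensions for forward single-top production\\ at all loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
I derive the soft anomalous dimension matrix for $t$-channel single-top production to all loop orders in the forward limit, keeping the leading power of the forward logarithm in each element. The matrix was previously known through three loops. The main result is a closed formula for the nonfactorizable part of the singlet element, which multiplies the Born cross section. It shows that one eigenvalue of the matrix is proportional to the Mueller--Tang amplitude for BFKL Pomeron exchange. Explicit coefficients are given through six loops. I also obtain the leading non-dipole terms at all loops in the $s$ channel, and results for associated production and for production via anomalous couplings.
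\end{quotation}

\section{Soft-gluon corrections beyond three loops}

Soft-gluon resummation for single-top production is controlled by a soft anomalous dimension, $\Gamma_S$. Kidonakis obtained it to the accuracy needed at NNLL, namely the one-loop matrices and their first elements at two loops \cite{NK10,NK18}, and later gave the three-loop dipole terms \cite{NK19}. The three-loop correlations among a massive parton and two or three massless ones were calculated by Liu and Schalch \cite{LS} and by Gardi and Zhu \cite{GZ}, completing that order. At four loops there is recent work on the massive cusp \cite{NK26}, which does not include exchanges between the two quark lines. These nonfactorizable exchanges are color suppressed but enhanced by $\pi^2$ \cite{LMP,BH}.

More is known for massless partons at high energy. Caron-Huot, Gardi, Reichel, and Vernazza found the terms $\as^nL^{n-1}$ in the anomalous dimension, with $L$ the high-energy logarithm, for all $n$ when the Born amplitude is gluon exchange \cite{SCH,CGRV1}. The real terms $\as^nL^{n-2}$ are known through $n=4$ \cite{CGV,FGMMV}. The nonfactorizable part of the singlet element for single-top production starts with this second tower. Here we determine it for every $n$, with a massive top quark.

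For partonic processes $f_1(p_1)+f_2(p_2)\to t(p_3)+f_4(p_4)$ we set $s=(p_1+p_2)^2$, $t=(p_1-p_3)^2$, and $u=(p_2-p_3)^2$. The soft function evolves as \cite{KS}
\begin{equation}
\frac{dS}{d\ln\mu}=-\Gamma_S^\dagger S-S\,\Gamma_S\, .
\end{equation}
Up to a multiple of the unit matrix, $\Gamma_S$ is also the $\overline{\rm MS}$ anomalous dimension of the amplitude. We write
\begin{equation}
\Gamma_S=\Gamma_f\,{\bf 1}+\Delta\, ,\qquad
\Delta=\sum_{n\ge1}\left(\frac{\as}{\pi}\right)^n\Delta^{(n)}\, ,
\end{equation}
where the factorizable part $\Gamma_f$ is the sum of the anomalous dimensions of the currents $1\to3$ and $2\to4$. It is the quantity given as $\Gamma_{S\,11}^t$ in Refs.~\cite{NK18,NK19}. If $M$ is the amplitude divided by its factorizable part, then in $4-2\ep$ dimensions \cite{BN}
\begin{equation}
M=Z\,H\, ,\qquad \frac{dZ}{d\ln\mu}=-Z\,\Delta\, ,
\label{fact}
\end{equation}
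with $H$ finite and $Z-1$ consisting of poles in $\ep$. The matrix $\Delta$ does not change when the massless momenta are rescaled, or when colorless particles are added to the process \cite{LS,GZ,BN}.

Our derivation takes three established results as input: Eq.~(\ref{fact}), leading-logarithmic high-energy factorization with the BFKL equation \cite{BFKL,Bal,SCH}, and the solution of that equation for pointlike partons \cite{MT,MMR}.

\section{$t$-channel production}

For $b(p_1)+q(p_2)\to t(p_3)+q'(p_4)$ we use the color tensors $c_1=\delta_{a_3a_1}\delta_{a_4a_2}$ and $c_2=T^c_{a_3a_1}T^c_{a_4a_2}$. Define
\begin{equation}
L=\frac12\ln\left(\frac{u(u-m_t^2)}{t(t-m_t^2)}\right),\qquad a=\frac{\as N_c}{\pi}L\, .
\end{equation}
The forward limit, $L\to\infty$, includes both $s\to\infty$ at fixed $t$ and $t\to0$ at fixed $s>m_t^2$. We keep the imaginary parts, so timelike logarithms carry $-i\pi$.

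Three functions appear in the result. The first is
\begin{equation}
F(a)=\frac1\pi\sum_{m=-\infty}^{\infty}\int_{-\infty}^{\infty}d\nu\,
\frac{(\nu^2+m^2)\,e^{a\chi(m,\nu)}}{[\nu^2+(m-\frac12)^2][\nu^2+(m+\frac12)^2]}\, ,
\label{F}
\end{equation}
where $\chi=2\psi(1)-2\,{\rm Re}\,\psi(\frac12+|m|+i\nu)$. This is the Mueller--Tang amplitude \cite{MT} summed over conformal spins, as given by Motyka, Martin, and Ryskin \cite{MMR}. The other two are integrals around a small circle about $z=0$,
\begin{equation}
G_{12}(a)=\oint\frac{dz}{2\pi i z}\,\frac{e^{a/2z}}{2-\rho(z)}\, ,\qquad
G_{21}(a)=\oint\frac{dz}{2\pi i z}\,\frac{e^{-a/2z}}{\rho(z)}\, ,
\label{G}
\end{equation}
with
\begin{equation}
\rho(z)=\frac{\Gamma^3(1-z)\,\Gamma(1+z)}{\Gamma(1-2z)}=1-2\zeta_3z^3-3\zeta_4z^4-6\zeta_5z^5+\cdots .
\end{equation}

To all loop orders, the elements of the matrix are
\begin{align}
\Delta_{11}&=\frac{2C_F}{N_c}\,\as^2\left[F(a)-\frac{G_{12}(a)\,G_{21}(a)}{a}\right]+{\cal O}(\as^3)\, ,
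\label{main}\\
\Delta_{12}&=\frac{C_F}{N_c}\,i\as\,G_{12}(a)+{\cal O}(\as^2)\, ,\qquad
\Delta_{21}=2i\as\,G_{21}(a)+{\cal O}(\as^2)\, ,
\label{off}\\
\Delta_{22}&=a+{\cal O}(\as)\, .
\label{oct}
\end{align}
Here ${\cal O}(\as^k)$ means at fixed $a$, so at each loop order the omitted terms have fewer powers of $L$. Equation~(\ref{oct}) is gluon Reggeization, and $G_{12}$ was found for massless partons in Ref.~\cite{CGRV1}. Equation~(\ref{main}), the all-order function $G_{21}$, and the validity of the result for a massive quark are, to my knowledge, new.

The leading terms of the singlet element, $\Delta_{11}^{(n)}\propto L^{n-2}$, vanish for $n=2$, 3, and 5. At four and six loops they are
\begin{align}
\Delta_{11}^{(4)}&=3\,(N_c^2-1)\,\zeta_2\zeta_3\,L^2+{\cal O}(L)\, ,
\label{four}\\
\Delta_{11}^{(6)}&=\frac{107}{160}\,N_c^2(N_c^2-1)\,\zeta_2\zeta_5\,L^4+{\cal O}(L^3)\, .
\label{six}
\end{align}
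They are real. Each contributes $2(\as/\pi)^n\Delta_{11}^{(n)}[1/s_4]_+$ times the Born term to the $n$th-order soft-gluon corrections, where $s_4$ is the threshold variable. Thus the equality $\Gamma_{S\,11}^t=\Gamma_f$, exact at one and two loops, does not persist to all orders.

The eigenvalue of $\Delta$ that is associated with the singlet is
\begin{equation}
\lambda=\Delta_{11}-\frac{\Delta_{12}\Delta_{21}}{\Delta_{22}}+{\cal O}(\as^3)
=\frac{2C_F}{N_c}\,\as^2\,F(a)+{\cal O}(\as^3)\, .
\label{eig}
\end{equation}
At small $a$ we have $F\simeq1/a$, which gives a one-loop eigenvalue proportional to $\as/L$, of the kind found for crossed Wilson lines in Ref.~\cite{KK}. At large $a$ the saddle point at $m=\nu=0$ gives
\begin{equation}
F(a)\simeq\frac{8\,e^{4a\ln2}}{\sqrt\pi\,(14\zeta_3a)^{3/2}}\, .
\end{equation}
This term also dominates Eq.~(\ref{main}). Indeed, the Taylor coefficients of $\ln\rho$ are nonpositive, so for $|z|\le2/5$ we have $|\ln\rho|\le-\ln\rho(2/5)\approx0.45<\ln2$. The contours in Eq.~(\ref{G}) can then be taken at $|z|=2/5$, whence $G_{12}G_{21}={\cal O}(e^{5a/2})$, and $5/2<4\ln2$. The resummed singlet element therefore grows with the BFKL Pomeron exponent, whereas the dipole terms grow only logarithmically.

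\section{Forward $t$-channel amplitude}

We first reduce the general forward limit to Regge kinematics. By rescaling invariance, $\Delta$ depends only on the directions of the massless partons in the top-quark rest frame. There the limit is $\theta_{24}\to0$ with the other angles nonzero, and $L=-\ln\theta_{24}+{\cal O}(1)$. Give partons 2 and 4 equal energies of order $m_t/\theta_{24}$, give parton 1 an energy of order $m_t$, and let a colorless field at the $b\to t$ vertex absorb the momentum imbalance. This process has the same $\Delta$. Its momentum transfer is of order $m_t$, and its quark lines are separated by a rapidity $L+{\cal O}(1)$.

The $W$ boson couples only to the two quark lines, and its vertices commute with the color matrices. Gluons at intermediate rapidities do not displace these lines. At fixed impact parameter, the amplitude is therefore the Born amplitude times the correlator of two infinite Wilson lines \cite{Bal,SCH,LMP}. The top-quark mass enters the corrections to the impact factors, which cost a power of $\as$ without a power of $L$. The running of the coupling is subleading in the same way.

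We take $\ep<0$ and use the notation
\begin{equation}
[dk]=(\mu^2e^{\gamma_E})^\ep\,\frac{d^{2-2\ep}k}{\pi^{1-\ep}}\, ,\qquad
y(k)=a\,\frac{e^{\ep\gamma_E}\rho(\ep)}{\Gamma(1-\ep)}\left(\frac{\mu^2}{k^2}\right)^{\ep},
\end{equation}
so that a Reggeized gluon with transverse momentum $k$ propagates with $e^{y(k)/2\ep}/k^2$. The angular integration gives
\begin{equation}
a\int_{|k|<\Lambda}\frac{[dk]}{k^2}\,f(y(k))=-\frac{1}{\ep\rho}\int_0^{y(\Lambda)}dy\,f(y)\, ,
\label{meas}
\end{equation}
where $\rho$ without an argument means $\rho(\ep)$.

From now on we normalize $c_1$ and $c_2$ to unit length. A gluon exchange carries $-i\as T^c\otimes T^c$, and $T^c\otimes T^c$ takes the singlet to $\sqrt{C_F/2N_c}$ times the octet. It is convenient to define
\begin{equation}
\kappa=\frac{2i\as}{a}\sqrt{\frac{C_F}{2N_c}}\, ,
\end{equation}
which is of order $1/L$ and independent of $\as$. At leading order in $\kappa$, one Reggeized gluon gives the octet component of $M$, and two give the correction to the singlet component:
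\begin{align}
M_2&=\kappa J\, ,\qquad J=-\frac a2\int\frac{[dk]}{k^2}\,w(k)\,e^{y(k)/2\ep}\, ,
\label{M2}\\
M_1&=1+\frac{\kappa^2a}{2}\int\frac{[dq]}{q^2}\,w(q)\,A\, ,\qquad
A=\frac a4\int[dk]\,\frac{q^2\,\Omega(k,q)}{k^2(q-k)^2}\, .
\label{M1}
\end{align}
Here $w(k)$ is the Born amplitude with its momentum transfer shifted by $k$, divided by the unshifted one. We use only that $w$ is smooth, falls at large $k$, and has $w(0)=1$. Single-gluon exchange in this limit has also been studied in Ref.~\cite{BGGP}.

The function $\Omega$ equals 1 at $a=0$ and obeys the singlet BFKL equation
\begin{align}
a\frac{\partial\Omega}{\partial a}={}&\frac{y(k)+y(q-k)}{2\ep}\,\Omega
+\frac a2\int[dk']\,\bigg[\frac{k^2}{k'^2(k-k')^2}\nonumber\\
&+\frac{(q-k)^2}{(q-k')^2(k-k')^2}-\frac{q^2}{k'^2(q-k')^2}\bigg]\Omega(k',q)\, .
\label{bfkl}
\end{align}
By dimensional analysis, $A$ depends only on $Y=y(q)$ and $\ep$.

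Call a power series in $a$, $y$, or $Y$ \emph{regular} if its coefficients have no poles at $\ep=0$. We now show that
\begin{equation}
A=-\frac{e^{Y/2\ep}}{2-\rho}+V(Y,\ep)\, ,\qquad V\ \hbox{regular},\qquad V(a,0)=aF(a)\, .
\label{A}
\end{equation}
This relation connects the dimensionally regularized ladder, which has poles at every order, to the two-dimensional ladder, which is finite after resummation.

We start from two observations of Ref.~\cite{CGRV1}. First, $\Omega$ is finite as $\ep\to0$, so the poles of $A$ come from the endpoints $k\to0$ and $k\to q$. Second, Eq.~(\ref{bfkl}) closes for $k\ll q$, where its kernel becomes $2k\cdot k'/[k'^2(k-k')^2]$. The required one-loop integral is
\begin{align}
&\frac a2\int[dk']\,\frac{2k\cdot k'}{k'^2(k-k')^2}\,y(k')^n=-\frac{b_n}{\ep}\,y(k)^{n+1}\, ,\nonumber\\
&b_n=\frac{\Gamma(1+\ep+n\ep)\,\Gamma(1-\ep-n\ep)\,\Gamma(1-2\ep)}
{\Gamma(1+n\ep)\,\Gamma(1-2\ep-n\ep)\,\Gamma(1+\ep)\,\Gamma(1-\ep)}\, .
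\end{align}
Hence the endpoint form of $\Omega$ is $\Omega_s=e^{Y/2\ep}\phi_0(y(k))$, where
\begin{equation}
\phi_r(y)=\sum_{n=0}^\infty\frac1{n!}\left(-\frac{y}{2\ep}\right)^n\ \prod_{j=r}^{r+n-1}(2b_j-1)\, .
\label{phi}
\end{equation}

The poles of $\phi_r$ exponentiate. To see this, note that $\ln(2b_j-1)$ is $\ep$ times a power series in $j\ep$ and $\ep$. A sum of $\ep(j\ep)^l$ over $n$ consecutive values of $j$ is a polynomial in $n\ep$ and $\ep$. The product in Eq.~(\ref{phi}) is thus a power series $\Pi_r(n\ep,\ep)$, and
\begin{equation}
\phi_r=\Pi_r(\ep y\partial_y,\ep)\,e^{-y/2\ep}=e^{-y/2\ep}\,C_r(y,\ep)\, ,\qquad
C_r=\Pi_r\!\left(\ep y\partial_y-\tfrac y2,\ep\right)1\, .
\end{equation}
The function $C_r$ is regular. Its value at $\ep=0$, which we call $C(y)$, does not depend on $r$ and is analytic near $y=0$. In particular, $\Omega_s\to C(a)\,(k^2/q^2)^{a/2}$ as $\ep\to0$.

Since $b_{-1}=1/\rho$, integrating Eq.~(\ref{phi}) term by term gives
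\begin{equation}
\int_0^y dy'\,\phi_0(y')=-\frac{2\ep\rho}{2-\rho}\,[\phi_{-1}(y)-1]\, .
\end{equation}
Now subtract $\Omega_s/k^2$ from the integrand of $A$ in the region $|k|<\delta|q|$, with $\delta<1/2$ fixed, and do the same near $k=q$. The subtracted integral is regular. By Eq.~(\ref{meas}), the two subtraction terms integrate to
\begin{equation}
\frac{e^{(Y-y_\delta)/2\ep}\,C_{-1}(y_\delta,\ep)-e^{Y/2\ep}}{2-\rho}\, ,\qquad y_\delta=Y\delta^{-2\ep}\, .
\end{equation}
The first term is regular, which establishes the form of Eq.~(\ref{A}). At $\ep=0$,
\begin{align}
V(a,0)=C(a)\,\delta^a+\frac{a}{4\pi}\int d^2k\,\bigg[&\frac{q^2\,\Omega}{k^2(q-k)^2}
-\theta(\delta|q|-|k|)\frac{\Omega_s(k)}{k^2}\nonumber\\
&-\theta(\delta|q|-|q-k|)\frac{\Omega_s(q-k)}{(q-k)^2}\bigg]\, .
\label{V}
\end{align}

This equation holds order by order in $a$, and the series converges for small $|a|$. For the latter, remove from $\Omega$ its smoothly cut off endpoint forms. The remainder obeys Eq.~(\ref{bfkl}) with a source that is analytic in $a$ and power suppressed at the endpoints. Consider functions with H\"older exponent $\sigma\in[\frac14,\frac12]$ that vanish as the power $\sigma$ at the endpoints and grow at most as $|k|^{1-\sigma}$. One iteration of the equation produces at most one extra logarithm, so it maps the class $\sigma$ to any class $\sigma'<\sigma$ with norm at most $c/(\sigma-\sigma')$, for a constant $c$. Then $n$ iterations cost at most $(4cn)^n$, which the $1/n!$ of the iterated solution reduces to geometric growth.

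We may therefore evaluate Eq.~(\ref{V}) at small positive $a$. The subtraction terms are then separately integrable and cancel $C(a)\delta^a$ exactly. What remains is the two-dimensional singlet ladder with pointlike couplings. Equation~(14) of Ref.~\cite{MMR} states that
\begin{equation}
\int d^2k\,\frac{\Omega(k,q)}{k^2(q-k)^2}=\frac{4\pi}{q^2}\,F(a)\, ,
\end{equation}
and this completes the derivation of Eq.~(\ref{A}).

Finally we perform the integrals over $w$. Let $E=e^{a/2\ep}$, and choose $\Lambda$ so that $y(\Lambda)=a$. The difference $w(k)-\theta(\Lambda-|k|)$ gives convergent integrals, and $e^{y(k)/2\ep}/E$ is regular. Equations~(\ref{meas}) and (\ref{A}) then give
\begin{align}
M_2&=\kappa\left[EP-\frac1\rho\right],
\label{M2f}\\
M_1&=1+\kappa^2\left[\frac{EP}{2-\rho}-\frac1{2\ep}\int_0^a da'\,a'F(a')+\hbox{regular}\right].
\label{M1f}
\end{align}
The same regular, nonzero function $P(a,\ep)$ appears in both components.

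\section{Infrared poles in the $t$ channel}

We next fix the order in $\kappa$ of each element of $\Delta$. The matrix $Z$ also describes $bq\to tWq$ via gluon exchange, whose Born amplitude is an octet. The two amplitudes span color space and have at most one power of $L$ per loop. At leading logarithmic accuracy they are 1 and $E$ times a finite factor, so $\Delta={\rm diag}(0,a)+{\cal O}(\kappa)$. A term of order $\kappa$ in $\Delta_{11}$ would produce a pole of that order in $M_1$, which Eq.~(\ref{M1}) excludes. Keeping the leading order in each element, Eq.~(\ref{fact}) becomes
\begin{equation}
2\ep\,\frac{\partial Z}{\partial a}=Z\,\frac{\Delta}{a}\, ,\qquad
\frac{\Delta}{a}=\begin{pmatrix}\kappa^2D(a)&\kappa\,G_{12}(a)\\ \kappa\,G_{21}(a)&1\end{pmatrix},
\label{rge}
\end{equation}
where $D$, $G_{12}$, and $G_{21}$ are for now unknown power series, independent of $\ep$.

Introduce the regular functions
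\begin{equation}
g_{12}(a)=\sum_{n\ge0}(2\ep\,\partial_a)^nG_{12}\, ,\qquad
g_{21}(a)=\sum_{n\ge0}(-2\ep\,\partial_a)^nG_{21}\, .
\label{g}
\end{equation}
One checks by differentiation that the solution with $Z=1$ at $a=0$ is
\begin{align}
Z_{22}&=E\, ,\qquad Z_{21}=\kappa\,[E\,g_{21}(a)-g_{21}(0)]\, ,\qquad
Z_{12}=\kappa\,[E\,g_{12}(0)-g_{12}(a)]\, ,\nonumber\\
Z_{11}&=1+\kappa\,g_{12}(0)\,Z_{21}+\frac{\kappa^2}{2\ep}\int_0^a da'\,(D-g_{12}G_{21})\, .
\end{align}
The finite amplitude has components $H_1=1+\kappa^2h_1$ and $H_2=\kappa h_2$, with $h_1$ and $h_2$ regular. Therefore
\begin{align}
M_2&=\kappa\,[E\,(g_{21}+h_2)-g_{21}(0)]\, ,
\label{M2z}\\
M_1&=1+\kappa^2\bigg[g_{12}(0)\,E\,(g_{21}+h_2)\nonumber\\
&\qquad\qquad+\frac1{2\ep}\int_0^a da'\,(D-G_{12}G_{21})+\hbox{regular}\bigg]\, .
\label{M1z}
\end{align}

Terms with and without $E$ can be compared separately. For suppose that $EX+X'=0$, with $X$ and $\ep X'$ regular. Since $E$ is homogeneous of degree zero in $(a,\ep)$, the same equation holds for each homogeneous part of $X$ and $X'$. A nonzero part of $X$ would make $E$ a rational function, so $X=X'=0$.

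Comparing Eq.~(\ref{M2z}) with Eq.~(\ref{M2f}) gives $g_{21}+h_2=P$ and $g_{21}(0)=1/\rho$. The terms with $E$ in Eqs.~(\ref{M1z}) and (\ref{M1f}) then give $g_{12}(0)=1/(2-\rho)$. By Eq.~(\ref{g}), these two identities in $\ep$ fix all derivatives of $G_{21}$ and $G_{12}$ at $a=0$, and the result is Eq.~(\ref{G}). The remaining simple poles give
\begin{equation}
D(a)=G_{12}(a)\,G_{21}(a)-aF(a)\, .
\end{equation}
Since $\kappa^2a^2=-2\as^2C_F/N_c$, the relation $\Delta_{11}=\kappa^2aD$ is Eq.~(\ref{main}). Restoring the norms of $c_1$ and $c_2$ gives Eq.~(\ref{off}).

\section{$t$-channel results through six loops}

The expansion of Eq.~(\ref{G}) is immediate:
\begin{equation}
G_{12},\,G_{21}=1-\frac{\zeta_3}{24}a^3\mp\frac{\zeta_4}{128}a^4-\frac{\zeta_5}{640}a^5+{\cal O}(a^6)\, ,
\label{Gexp}
\end{equation}
with the upper sign for $G_{12}$.

The function $F$ cannot be expanded under the sum in Eq.~(\ref{F}), so we first convert it to a single residue. With $h=|m|+i\nu$, the integrand factorizes as $\Phi(h)\,\Phi(2|m|-h)$, where
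\begin{equation}
\Phi(h)=\frac{h}{h^2-\frac14}\,e^{-a[\psi(h+1/2)-\psi(1)]}=-\Phi(-h)\,e^{-a\pi\tan\pi h}\, .
\end{equation}
For $a>0$ we close the contour to the left. It encloses a simple pole at $h=\frac12$ when $m\ne0$, and essential singularities at $h=-k-\frac12$ for $k\ge0$. Near the latter we set $h=-k-\frac12+\eta$. The integrand is then $-e^{a\pi\cot\pi\eta}\,\Phi_k\Phi_{k+2|m|}$, with $\Phi_k=\Phi(k+\frac12-\eta)$. The sum over $k$ and $m$ runs over all pairs of indices of equal parity, so
\begin{equation}
F=[\sigma_+-\sigma_-]_{\eta=0}-\mathop{\rm Res}_{\eta=0}\,e^{a\pi\cot\pi\eta}\,(\sigma_+^2+\sigma_-^2)\, ,\qquad
\sigma_\pm=\sum_{k\ge0}(\pm1)^k\,\Phi_k\, .
\end{equation}

Let $x_k=1/(k-\eta)$ and $f_k=e^{-a(x_1+\cdots+x_k)}$, with $f_0=1$. Partial fractions give
\begin{equation}
\sigma_\pm=e^{-a[\psi(1-\eta)-\psi(1)]}\left(U_\pm-\frac1{2\eta}\right),\qquad
U_\pm=\frac12\sum_{k\ge1}(\pm1)^k\,x_k\,(f_k\pm f_{k-1})\, .
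\end{equation}
Subtracting the telescoping sum $\sum_k(f_{k-1}-f_k)/a=1/a$, we find $U_+=1/a+\tau$, where
\begin{equation}
\tau=\sum_{k\ge1}\sqrt{f_kf_{k-1}}\left[x_k\cosh\frac{ax_k}{2}-\frac2a\sinh\frac{ax_k}{2}\right]
=\frac{a^2}{12}\sum_{k\ge1}x_k^3+{\cal O}(a^3)\, .
\end{equation}
With $K=\exp[2a(\zeta_3\eta^2+\zeta_5\eta^4+\cdots)]$, the result is
\begin{align}
F=\frac1a+[\tau-U_-]_{\eta=0}-\mathop{\rm Res}_{\eta=0}\,K e^{a/\eta}\bigg[&\left(\frac1{a^2}-\frac1{a\eta}+\frac1{2\eta^2}\right)\nonumber\\
&+\tau\left(\frac2a-\frac1\eta+\tau\right)+U_-\left(U_--\frac1\eta\right)\bigg]\, .
\label{res}
\end{align}
The sums $\tau$ and $U_-$ converge for ${\rm Re}\,a>-2$, and $G_{12}$ and $G_{21}$ are entire. The loop expansion of Eq.~(\ref{main}) therefore converges at least for $|a|<2$.

Equation~(\ref{res}) can be expanded to any order using ${\rm Res}\,\eta^ne^{a/\eta}=a^{n+1}/(n+1)!$ for $n\ge-1$, with zero for $n<-1$. Through order $a^4$, the first parenthesis contributes $-\zeta_3a^2/3-\zeta_5a^4/10$, and all terms with $\tau$ together contribute $\zeta_5a^4/12$. For the terms with $U_-$ we define
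\begin{equation}
\ell_{n_1n_2\ldots}=\sum_{k_1>k_2>\cdots\ge1}\frac{(-1)^{k_1}}{k_1^{n_1}k_2^{n_2}\cdots}\, ,
\end{equation}
so that $2U_-=-a\ell_2+(a^2/2-2a\eta)\ell_3+a^2\ell_{21}+\cdots$. Their contribution is
\begin{align}
&-a^2\ell_3+a^3\left[\ell_{31}+\frac{\ell_{22}}2-\frac{\ell_2^2}4\right]
+a^4\bigg[\frac{\ell_5}{12}-\frac{\ell_{32}+\ell_{23}}4-\ell_{311}\nonumber\\
&\qquad-\frac{\ell_{221}+\ell_{212}}2+\ell_2\left(\frac{\ell_{21}}2-\frac{\ell_3}4-\frac{\zeta_3}2\right)\bigg]
=\frac34\zeta_3a^2+\frac18\zeta_5a^4\, .
\end{align}
In the last step we used the shuffle relations $\ell_2^2=2\ell_{22}+4\ell_{31}$ and $\ell_2\ell_{21}=6\ell_{311}+3\ell_{221}+\ell_{212}$, together with $\ell_n=(2^{1-n}-1)\zeta_n$ and the standard reductions \cite{BBV}
\begin{equation}
\ell_{21}=\frac{\zeta_3}8\, ,\qquad
\ell_{32}+\ell_{23}=\frac{23\zeta_5-11\zeta_2\zeta_3}{8}\, ,\qquad
2\ell_{311}+\ell_{221}=\frac{59}{64}\zeta_5-\frac{\zeta_2\zeta_3}2\, .
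\end{equation}
Adding the three contributions, and then using Eq.~(\ref{Gexp}), we obtain
\begin{align}
F(a)&=\frac1a+\frac5{12}\zeta_3a^2+\frac{13}{120}\zeta_5a^4+{\cal O}(a^5)\, ,
\label{Fexp}\\
F(a)-\frac{G_{12}G_{21}}a&=\frac12\zeta_3a^2+\frac{107}{960}\zeta_5a^4+{\cal O}(a^5)\, .
\end{align}
This gives Eqs.~(\ref{four}) and (\ref{six}).

The derivation applies equally when parton 3 is massless, which allows four checks.

First, $G_{12}$ agrees to all orders with the singlet projection of the result of Ref.~\cite{CGRV1}.

Second, the leading terms of $\Delta_{11}$ vanish at two and three loops, as required by the two-loop matrix \cite{NK19} and by the massless three-loop result \cite{CGV}.

Third, Eqs.~(\ref{A}) and (\ref{Fexp}) give the finite parts of the coefficients of $-Y^n/n!$ in $A$. They are $-11\zeta_3/4$ for $n=3$ and $-211\zeta_5/16$ for $n=5$. These are the singlet values obtained by iterating the ladder \cite{SCH,CGRV2}, and Eq.~(\ref{A}) sums that series.

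Fourth, Ref.~\cite{FGMMV} used a three-Reggeon calculation to fix the real $L^2$ terms of the four-loop massless anomalous dimension. The functions multiplying the $ff$ and adjoint $d^{abcd}$ four-parton structures are
\begin{equation}
{\cal F}_A^{(+,4)}=-\frac{N_c}{8}\zeta_2\zeta_3L^2\, ,\qquad {\cal G}_A^{(+,4)}=\frac12\zeta_2\zeta_3L^2\, .
\end{equation}
Summed over permutations, the singlet matrix elements of their color structures are $-4(N_c^2-1)/N_c$ and $24\,d_A^{aabb}/(4N_c^2)=5(N_c^2-1)$, respectively. The total is $(\frac12+\frac52)(N_c^2-1)\zeta_2\zeta_3L^2$, in agreement with Eq.~(\ref{four}).

\section{$s$-channel production and related processes}

We turn to $q(p_1)+\bar q'(p_2)\to t(p_3)+\bar b(p_4)$ in the same limit, where the $\bar b$ follows the incoming antiquark. In the normalized basis of singlet and octet exchange between the lines $1\to3$ and $2\to4$, Eq.~(\ref{rge}) holds with $\kappa\to-\kappa$, because the second line is now an antiquark. By the Fierz identity, the $s$-channel singlet has components $(1,\sqrt{N_c^2-1})/N_c$ in this basis.

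We also need $\Delta_{22}$ at order $\as$ for fixed $a$. To this accuracy the octet part of a gluon-exchange amplitude is still a Regge pole, for both odd \cite{FFKR} and even \cite{CGRV1} signature. Its logarithm is linear in $L$, and mixing with the singlet enters only at order $\kappa^2$. Hence $\Delta_{22}$ has no terms $\as^nL^{n-1}$ with $n\ge3$. The leading non-dipole part of the $s$-channel singlet element thus comes entirely from the off-diagonal elements:
\begin{align}
\Gamma_{S\,11}^s-\Gamma_{S\,11}^{s,\,\rm dipole}
&=-i\as\,\frac{N_c^2-1}{N_c^3}\,[G_{12}(a)+G_{21}(a)-2]+{\cal O}(\as^2)\nonumber\\
&=i\as\,\frac{N_c^2-1}{N_c^3}\left[\frac{\zeta_3}{12}a^3+\frac{\zeta_5}{320}a^5+\cdots\right]+{\cal O}(\as^2)\, .
\end{align}
Unlike the $t$-channel result, this leading term is imaginary.

Since $\Delta$ is insensitive to colorless particles, Eqs.~(\ref{main})--(\ref{oct}) also hold for $t$-channel $tqH$, $tqZ$, and $tq\gamma$ production. They hold as well for $uq\to tq$ via anomalous $tuZ$ or $tu\gamma$ couplings. In each case the limit is $\theta_{24}\to0$, with
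\begin{equation}
L=\frac12\ln\left(\frac{p_1\cdot p_4\ \,p_2\cdot p_3}{p_1\cdot p_3\ \,p_2\cdot p_4}\right).
\end{equation}
The processes $bg\to tW$ and $ug\to tZ$ have only three colored partons and no limit of this kind.

\section{Summary}

I have determined the leading forward behavior of every element of the soft anomalous dimension matrix for $t$-channel single-top production, at all loops. The nonfactorizable part of the singlet element is given in closed form by Eq.~(\ref{main}), and the associated eigenvalue is proportional to the Mueller--Tang amplitude. The four-loop term agrees with what the known massless results imply. The terms at five loops and beyond are new even for massless quarks. The same functions give the leading non-dipole terms in the $s$ channel, and the matrices for associated and anomalous production.

These results concern the leading power of $L$ at each order. The matrix at general angles beyond three loops remains unknown, and I have not calculated new numerical cross sections.

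\end{document}
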